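# Tidal heating in strong gravitational fields: gauge invariance and completeness of the work law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work done by a slowly changing tidal field on a self-gravitating body is known to be gauge invariant at lowest order, when the body is surrounded by a region of weak gravity. We treat the problem with no weak-field region and no expansion in multipoles or in the strength of the tide. The work law is invariant under finite gauge transformations and independent of the surface on which it is evaluated. It gives the heat released in a cycle, with a bounded error. We then prove that the law is complete: an analytic sequence of stationary vacuum fields with no extra symmetry is followed by exact, slowly evolving vacuum solutions in a shell around the body if and only if it obeys the law. The same holds for rotating axisymmetric fields if angular momentum is also conserved. A closed formula for the mass gained in a tidal cycle of any amplitude follows.

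## I. INTRODUCTION AND SUMMARY

The usual theory of a body interacting with an external universe makes two approximations. First, the fields change slowly: the ratio $\epsilon$ of the body's size to the timescale of change is small. (We set Newton's constant and the speed of light to one.) Second, the body is surrounded by a buffer zone in which its own field is weak and the external field is weak and nearly uniform. An external tidal field $\mathcal E_{ij}$ then does work on a body with quadrupole moment $\mathcal I_{ij}$ at the rate

$$\frac{dW}{dt}=-\frac12\,\mathcal E_{ij}\frac{d\mathcal I_{ij}}{dt}.\tag{1}$$

In this paper we keep the first approximation and drop the second.

The closest earlier work is as follows.

1. Thorne and Hartle [1] and Zhang [2] developed the buffer-zone expansion. Thorne [3] argued that Eq. (1) is unambiguous. Purdue [4] showed this at leading order, using the Landau-Lifshitz pseudotensor and a three-parameter family of infinitesimal gauge changes.

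2. Favata [5] and So [6] obtained Eq. (1), at the same order, from other pseudotensors.

3. Booth and Creighton [7] obtained it from the exact quasilocal balance law of Brown and York [8], again with a weak-field quadrupolar metric and Purdue's gauge changes. Huber [9] considered matter crossing the surface. For black holes, Poisson [10] computed the heating in perturbation theory.

4. Levy, and Morgan and Bondi [11], studied energy transfer in strong, nearly static, axisymmetric fields, at first order in time derivatives.

5. Iyer and Wald [12] showed that the first law for stationary fields comes from a surface-independent integral, and related it to the Brown-York formalism.

6. Exact vacuum solutions have been built in related settings. Hintz [13] glued small black holes along timelike geodesics. Characteristic gluing [14] joins data on two spheres along a null hypersurface. Neither construction prescribes a whole slow history of strongly distorted fields.

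We address two questions. Does tidal work keep its meaning when there is no buffer zone and no symmetry? And is the work law the only restriction that Einstein's equations place on slow tidal evolution?

Let $\Sigma$ be a spherical shell around the body. A *path* is a smooth family $g_\tau$, $0\le\tau\le1$, of $t$-independent vacuum metrics on $\mathbb R\times\Sigma$. It is a *cycle* if $g_1=g_0$. We write $\xi=\partial_t$, and a dot means $\partial_\tau$.

Let $S\subset\Sigma$ be a sphere surrounding the body. We always assume that the tube $\mathbb R\times S$ is timelike and that its cuts $t=\text{const}$ are spacelike. The tube has outward unit normal $n$, metric $\gamma_{ab}$ and extrinsic curvature $K_{ab}=\frac12\mathcal L_n\gamma_{ab}$. The Brown-York stress density and energy are

$$P^{ab}=\frac{\sqrt{-\gamma}}{8\pi}\,(K\gamma^{ab}-K^{ab}),\qquad E=-\oint_S P^t{}_t .$$

Evaluating these in each stationary metric $g_\tau$, define

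$$\kappa(\tau)=\dot E+\frac12\oint_S P^{ab}\dot\gamma_{ab}.\tag{2}$$

A spacetime metric $g$ *follows the path with error* $\delta$ if the components of $g-g_{\epsilon t}$ and all their first derivatives are at most $\delta$ on the tube for $0\le t\le1/\epsilon$. If $g$ has stress-energy $T_{\mu\nu}$, the energy carried out through $S$ by matter or light, which we call the heat, is

$$Q(\tau)=\int_0^{\tau/\epsilon}L\,dt,\qquad L=-\oint_S\sqrt{-\gamma}\;T_{\mu\nu}\xi^\mu n^\nu .$$

**Theorem 1 (invariance).**

(a) *If $g$ follows the path with error $\delta$, and $\epsilon$ and $\delta$ are small, then*

$$\Big|\,Q(\tau)+\int_0^\tau\kappa\,d\tau'\Big|\le C\Big(\epsilon+\frac{\delta^2}{\epsilon}\Big),\tag{3}$$

*where $C$ depends only on the path and on $S$. In particular, the heat released in a cycle equals, within this error, the tidal work*

$$W=-\int_0^1\kappa\,d\tau=-\frac12\int_0^1d\tau\oint_SP^{ab}\dot\gamma_{ab}.\tag{4}$$

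(b) *The function $\kappa$ is independent of $S$. It is unchanged by every finite gauge transformation*

$$t'=t+f(\tau,x),\qquad x'=\Psi(\tau,x).\tag{5}$$

*If $\xi$ is rescaled by a positive function of $\tau$, which changes the unit of energy, $\kappa$ is rescaled by the same function.*

Theorem 1 uses the tools of Refs. [7,8,12], and part (b) can also be extracted from Ref. [12]. Our main result is the converse.

**Theorem 2 (completeness).** *Let the path be real analytic in $(\tau,x)$, and let $S$ be a coordinate sphere. Let $G\subset O(3)$ be a compact group, possibly trivial, that acts on the angles and preserves every $g_\tau$. Assume one of the following.*

(i) *For every $\tau$, the only $G$-invariant Killing fields of $g_\tau$ near the tube are the multiples of $\xi$.*

(ii) *$G$ contains the rotations generated by $\partial_\phi$, and for every $\tau$ those Killing fields are the linear combinations of $\xi$ and $\partial_\phi$.*

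*Then the following are equivalent.*

(A) *For every small $\epsilon$ there is an exact vacuum metric on $[0,1/\epsilon]\times\Sigma'$ that follows the path with error $O(\epsilon)$. Here $\Sigma'$ is a shell around $S$ that does not depend on $\epsilon$.*

(B) *$\kappa\equiv0$ and, in case* (ii), *the angular momentum $J=\oint_SP^t{}_\phi$ is constant.*

Fields with no extra symmetry fall under (i) with trivial $G$. Nothing is assumed small except $\epsilon$.

**Corollary.** *Take any analytic path satisfying* (i) *whose Komar mass $M_K(\tau)$ never vanishes, and let $\lambda(\tau)>0$. The rescaled path $\lambda^2g_\tau$ has property* (A) *if and only if*

$$\lambda(\tau)=\lambda(0)\exp\Big(-\int_0^\tau\frac{\kappa}{M_K}\,d\tau'\Big).\tag{6}$$

Thus the shape of the field can be prescribed freely, and its scale is then determined. If a body is taken around a cycle of shapes and emits no heat, its mass is multiplied by $\exp(-\int_0^1\kappa\,d\tau/M_K)$. This factor is independent of the gauge, of $S$, and of the normalization of $\xi$.

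Section II gives the Newtonian counterpart of Eq. (4). Section III proves Theorem 1, deduces the Corollary from Theorem 2, and recovers Eq. (1). Section IV proves Theorem 2.

## II. NEWTONIAN ANALYSIS

In vacuum, the one-parameter family of Newtonian energy fluxes considered in Ref. [4] can be written

$$\Theta^{0j}=-\frac1{4\pi}\Phi_{,t}\Phi_{,j}+\frac{1-\alpha}{4\pi}\,\partial_t(\Phi\Phi_{,j}).$$

The localization parameter $\alpha$ drops out over a cycle, and the energy entering $S$ is

$$W_N=\frac1{4\pi}\int_0^1d\tau\oint_S\dot\Phi\,\partial_n\Phi\,dA.\tag{7}$$

Since $\nabla^2\Phi=0$, moving $S$ changes the inner integral by the $\tau$ derivative of $\frac12\int|\nabla\Phi|^2$ over the region swept out. So $W_N$ is also independent of $S$.

Expand the potential in symmetric trace-free moments, with $L$ a multi-index of length $l$:

$$\Phi=\sum_l\frac{n^L}{l!}\Big[\mathcal E_Lr^l-(2l-1)!!\,\frac{\mathcal I_L}{r^{l+1}}\Big].$$

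The angular average of $(A_Ln^L)(B_Ln^L)$ is $l!\,A_LB_L/(2l+1)!!$. The $\mathcal E\mathcal E$ and $\mathcal I\mathcal I$ terms in Eq. (7) are total derivatives. The cross terms are

$$\frac{(l+1)\,\mathcal I_L\dot{\mathcal E}_L-l\,\mathcal E_L\dot{\mathcal I}_L}{l!\,(2l+1)}.$$

Integrating by parts gives

$$W_N=-\sum_l\frac1{l!}\oint\mathcal E_L\,d\mathcal I_L.\tag{8}$$

The $l=2$ term is Eq. (1). Unlike Eq. (8), Eq. (7) does not split the field into a body part and a tidal part. This is the form that extends to strong fields.

## III. RELATIVISTIC ANALYSIS

### A. Fixed gauge

The Codazzi equation says that the tube divergence of $P_{ab}/\sqrt{-\gamma}$ is $-T_{a\nu}n^\nu$. Contracting with $\xi$ and integrating over $S$ gives the exact balance law [7,8]

$$\frac{dE}{dt}+\frac12\oint_SP^{ab}\partial_t\gamma_{ab}=-L,\tag{9}$$

which holds for any metric.

Let $g$ follow the path with error $\delta$. Then $P[g]=P[g_\tau]+O(\delta+\epsilon)$ at $\tau=\epsilon t$, and likewise for $E$. Also $\gamma[g]=\gamma[g_\tau]+h$, where $h$ and $\partial_th$ are $O(\delta)$.

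Integrate Eq. (9) over a time of at most $1/\epsilon$. Since $\partial_t\gamma[g]=O(\delta+\epsilon)$, replacing $P[g]$ by $P[g_\tau]$ costs $O((\delta+\epsilon)^2/\epsilon)$. The term $\int dt\oint P^{ab}[g_\tau]\,\partial_th_{ab}$ is $O(\delta)$ after integration by parts, because $\partial_tP[g_\tau]=O(\epsilon)$. What remains is $\int\kappa\,d\tau+O(\delta+\epsilon)$. This proves Theorem 1(a).

No choice of energy localization enters $Q$. Suppose a pseudotensor $\mathfrak t^\mu$ obeys

$$-\sqrt{-g}\,T^\mu{}_t+\mathfrak t^\mu=\partial_\nu U^{\mu\nu},$$

with $U^{\mu\nu}$ an antisymmetric local function of the metric and its derivatives. The flux of the right side through $S$ is a total time derivative. So whenever the field near $S$ repeats itself, the net inflow of $\mathfrak t^\mu$ is exactly $Q$.

We shall need a second form of $\kappa$. Write

$$\gamma=-N^2dt^2+\sigma_{AB}(dx^A+V^Adt)(dx^B+V^Bdt),\qquad u=(\partial_t-V)/N,$$

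and set

$$k_{AB}=K_{AB},\qquad k=\sigma^{AB}k_{AB},\qquad\omega_A=K_{Ab}u^b,\qquad a=-K_{ab}u^au^b.$$

Then $K=k+a$, and

$$8\pi E=-\oint\sqrt\sigma\,(Nk+V\!\cdot\omega),$$

$$4\pi P^{ab}\dot\gamma_{ab}=\sqrt\sigma\Big[k\dot N+\omega_A\dot V^A-\tfrac N2\big(k^{AB}-(k+a)\sigma^{AB}\big)\dot\sigma_{AB}\Big].$$

The terms in $\dot N$ and $\dot V$ cancel in Eq. (2), leaving

$$\kappa=-\frac1{8\pi}\oint\sqrt\sigma\Big[N\dot k+V^A\dot\omega_A+\tfrac12\big(Nk^{AB}+(V\!\cdot\omega-Na)\sigma^{AB}\big)\dot\sigma_{AB}\Big].\tag{10}$$

### B. General gauge

Consider the auxiliary metric $\tilde g(t,x)=g_{\epsilon t}(x)$, and define its stress-energy by Einstein's equations. Because each $g_\tau$ is vacuum,

$$\tilde T_{\mu\nu}=\epsilon\,T^{(1)}_{\mu\nu}(\tau,x)+O(\epsilon^2).$$

At order $\epsilon$, the Bianchi identity says that for fixed $\tau$ the stationary tensor $T^{(1)}$ is conserved in $g_\tau$. The current $-T^{(1)\mu}{}_\nu\xi^\nu$ is therefore conserved and stationary. Its dual three-form $j$ obeys $dj=0$ and $\mathcal L_\xi j=0$, so the two-form $i_\xi j$ is closed.

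Equation (9) at order $\epsilon$ gives

$$\kappa=-\oint_Si_\xi j,\tag{11}$$

with the orientation for which the integral is the outward flux. Thus $\kappa$ depends only on the homology class of $S$.

Now apply Eq. (5) to $\tilde g$, with $\tau=\epsilon t$. The new components are smooth functions of $(\epsilon t',x',\epsilon)$, and at $\epsilon=0$ they reduce to the transformed path. Hence Eq. (11) holds in the new coordinates as well. The Jacobian differs by $O(\epsilon)$ from that of the map with $\tau$ frozen, so $T^{(1)}$ transforms as a tensor under the frozen map. That map preserves $\xi$ and the homology class of $S$. Therefore $\kappa'=\kappa$.

Rescaling $\xi$ multiplies $N$ and $V$ by a common factor and leaves $\sigma_{AB}$, $k_{AB}$, $\omega_A$ and $a$ unchanged. Equation (10) then gives the last claim of Theorem 1(b).

Next replace $g_\tau$ by $\lambda(\tau)^2g_\tau$. The quantities $(N,V^A,\sigma_{AB},k,\omega_A,a)$ scale with the powers $(1,0,2,-1,0,-1)$ of $\lambda$. Equation (10) gives

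$$\kappa\to\lambda^2\Big(\kappa+M_K\frac{\dot\lambda}\lambda\Big),\qquad M_K=\frac1{4\pi}\oint\sqrt\sigma\,(Na-V\!\cdot\omega),$$

where $M_K$ is the Komar integral of $\xi$. The new $\kappa$ vanishes exactly when Eq. (6) holds, and that $\lambda$ is analytic. So Theorems 1(a) and 2 imply the Corollary.

### C. Weak fields and Weyl fields

Take $S$ at constant $r$ in a metric of the form

$$ds^2=-e^{2\psi}dt^2+e^{-2\psi}\big[e^{2\chi}(dr^2+r^2d\vartheta^2)+r^2\sin^2\!\vartheta\,d\phi^2\big].$$

Then

$$P^a{}_b=\frac{r^2\sin\vartheta}{8\pi}\,\mathrm{diag}\Big(\frac2r+\chi_{,r}-2\psi_{,r},\ \frac1r,\ \frac1r+\chi_{,r}\Big),$$

and Eq. (2) becomes

$$\kappa=\frac{r^2}{4\pi}\oint\Big[\partial_\tau\Big(\psi_{,r}+\frac\chi{2r}-\frac{\chi_{,r}}2\Big)-\psi_{,r}\dot\psi\Big]d\Omega.\tag{12}$$

A weak static field has this form at first order, with $\psi=\Phi(r,\vartheta,\phi)$ and $\chi=0$. Second-order corrections to the metric do not contribute to Eq. (4) at second order, since they multiply the constant flat-space $P^{ab}$. Hence $W=W_N$ up to cubic terms in the field strength. This recovers Eq. (1), integrated over a cycle, together with its higher multipoles.

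Now let the metric be an exact Weyl solution with a regular axis in the shell. Then $\chi=0$ on the axis, and

$$\psi=\sum_{l\ge0}\big(b_lr^l-M_lr^{-l-1}\big)P_l(\cos\vartheta),\qquad M_K=M_0 .$$

By Theorem 1, $\kappa$ is the $r^0$ term of Eq. (12):

$$\kappa=\dot M_0-\sum_{l\ge0}\frac{(l+1)M_l\dot b_l-l\,b_l\dot M_l}{2l+1}+\dot Z,$$

where $Z$ is the angular average of the $1/r$ coefficient of $\chi$. Weyl's equations make $\chi_{,\vartheta}$ quadratic in $r\psi_{,r}$ and $\psi_{,\vartheta}$. So $Z$ is a linear combination of the products $M_lb_l$ with $l\ge1$.

To find $Z$, use the path

$$M_l\to e^{(l+1)\tau}M_l,\qquad b_0\to b_0+\tau,\qquad b_l\to e^{-l\tau}b_l\quad(l\ge1).$$

Up to a dilation of the coordinates, this path only rescales $N$. It therefore has $\kappa=0$ by Eq. (10). It also has $\dot Z=Z$, and so $Z=-\sum_l2l(l+1)M_lb_l/(2l+1)$. Hence

$$\kappa=\dot M_0-\sum_{l\ge0}\big[l\,b_l\dot M_l+(l+1)M_l\dot b_l\big],\qquad W=-\sum_l\oint b_l\,dM_l.\tag{13}$$

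Quasi-static laws of this kind go back to Ref. [11]. Theorem 2 shows that they are realized by exact solutions, because hypothesis (i) holds with $G=O(2)$ whenever $M_0\ne0$.

To see this, note that an $O(2)$-invariant Killing field is tangent to the two-dimensional world sheet of the axis. It is determined by its restriction to that sheet, since an $O(2)$-invariant two-form there has only a $tz$ component. The sheet has metric $-e^{2\psi}dt^2+e^{-2\psi}dz^2$. Its only Killing fields are the multiples of $\partial_t$ unless its curvature is constant, that is, unless $e^{2\psi}$ is a polynomial in $z$ of degree at most two. But $\psi(z)$ is single-valued and holomorphic on a complex annulus. Such a polynomial would therefore have no zeros in the enclosed disk, and all the $M_l$ would vanish.

As an example, start from the Schwarzschild potential of mass $m$ and add $[b(\tau)r^2-q(\tau)r^{-3}]P_2$. Let $(b,q)$ trace an analytic loop of any size that begins and ends at the origin. Equatorial symmetry keeps the axis regular. Define $\mathcal E_{ij}$ and $\mathcal I_{ij}$ from the added term as in Sec. II, so that $b\,dq=\frac12\mathcal E_{ij}d\mathcal I_{ij}$. The Corollary then gives exact vacuum shells that evolve, up to $O(\epsilon)$, from Schwarzschild with mass $m$ to Schwarzschild with mass

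$$m'=m\exp\Big(-\frac1{2m}\oint\mathcal E_{ij}\,d\mathcal I_{ij}\Big).\tag{14}$$

The first term in the expansion of $m'-m$ is the integral of Eq. (1).

## IV. EXACT SOLUTIONS

Suppose (A) holds. Then $Q=0$ and $\delta=O(\epsilon)$, so letting $\epsilon\to0$ in Eq. (3) gives $\kappa\equiv0$. In case (ii), the Codazzi equation also gives

$$\frac{dJ}{dt}=\frac12\oint P^{ab}[g]\,\mathcal L_{\partial_\phi}h_{ab}.$$

This is $O(\epsilon^2)$, because the axisymmetric part $P[g_\tau]$ integrates to zero. So $J$ is constant along the path, and (B) holds.

For the rest of this section we assume (B) and prove (A). We solve the constraint equations on the tube for a time $1/\epsilon$, and then extend the solution off the tube.

### A. The constraints as a control system

Let $D$, $\Delta$ and $R_\sigma$ be the derivative, Laplacian and scalar curvature of $\sigma$. Put

$$\mathcal D=\partial_t-\mathcal L_V,\qquad\theta_{AB}=\frac{\mathcal D\sigma_{AB}}{2N},\qquad\theta=\sigma^{AB}\theta_{AB}.$$

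The vacuum constraints say that $K_{ab}-K\gamma_{ab}$ is divergence free and that $R(\gamma)=K^2-K_{ab}K^{ab}$. The first condition is the usual 2+1 conservation law for a tensor with energy density $k$, momentum density $-\omega_A$ and stress $k_{AB}-(k+a)\sigma_{AB}$. For the second we use

$$R(\gamma)=R_\sigma+\theta^2+\theta_{AB}\theta^{AB}+\frac2N(\mathcal D\theta-\Delta N).$$

The constraints become

$$\begin{aligned}\mathcal D(k\pm\theta)&=\pm Na\,(k\pm\theta)+Y_\pm,\\ \mathcal D\omega_A&=D^B(Nk_{AB})-ND_Ak-D_A(Na)-N\theta\omega_A,\end{aligned}$$

where

$$\begin{aligned}Y_\pm={}&ND\!\cdot\!\omega+2\omega\!\cdot\!DN-N\theta_{AB}k^{AB}\\&\pm\Big[\Delta N+\frac N2\big(k^2-k_{AB}k^{AB}-\theta^2-\theta_{AB}\theta^{AB}+2\omega\!\cdot\!\omega-R_\sigma\big)\Big].\end{aligned}$$

Introduce an arbitrary function $\beta$, a boost angle in the plane normal to $S$, and set

$$p_\pm=e^{\pm\beta}(k\pm\theta),\qquad\varpi_A=\omega_A-D_A\beta,\qquad\nu=Na+\mathcal D\beta.\tag{15}$$

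The purpose of $\beta$ is to put a second Laplacian into $Y_\pm$. Divide the variables into a *state* $s$ and a *control* $c$:

$$s=(\sigma_{AB},\,p_+,\,p_-,\,\varpi_A),\qquad c=(N,\,\beta,\,V^A,\,\nu,\,\hat k_{AB},\,\hat\theta_{AB}).$$

Here $\hat k$ and $\hat\theta$ are symmetric tensors whose trace-free parts with respect to $\sigma$ are those of $k_{AB}$ and $\theta_{AB}$. Their traces play no role. The quantities $k$, $\theta$ and $\omega$ are recovered from Eq. (15).

The definition of $\theta_{AB}$ and the constraints now read $\partial_ts=F(s,c)$, with

$$\begin{aligned}F_\sigma&=\mathcal L_V\sigma_{AB}+2N\theta_{AB},\\F_\pm&=\mathcal L_Vp_\pm\pm\nu p_\pm+e^{\pm\beta}Y_\pm,\\F_\varpi&=\mathcal L_V\varpi_A+D^B(Nk_{AB})-ND_Ak-D_A\nu-N\theta\omega_A.\end{aligned}\tag{16}$$

No time derivative of the control appears. Any solution with $N>0$ and $\sigma>0$ gives tube data that satisfy the constraints, with $a=(\nu-\mathcal D\beta)/N$. The path supplies analytic equilibria, $F(s_0(\tau),c_0(\tau))=0$, with $\beta=0$.

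Define a linear functional on variations of the state by

$$\begin{aligned}\kappa^1_{s,c}(\delta s)=-\frac1{8\pi}\oint\sqrt\sigma\Big[&\tfrac N2\big(e^{-\beta}\delta p_++e^\beta\delta p_-\big)+V\!\cdot\delta\varpi\\&+\tfrac12\big(Nk^{AB}+(V\!\cdot\varpi-\nu)\sigma^{AB}\big)\delta\sigma_{AB}\Big].\end{aligned}$$

For $\delta s=F(s,c)$, the three terms in the bracket are

$$\begin{aligned}&NV\!\cdot\!Dk+N\theta\,V\!\cdot\!D\beta+N\nu\theta+D\!\cdot\!(N^2\omega)-N^2\theta_{AB}k^{AB},\\&V\!\cdot\!D(V\!\cdot\varpi-\nu)+V^AD^B(Nk_{AB})-NV\!\cdot\!Dk-N\theta\,V\!\cdot\omega,\\&Nk^{AB}D_AV_B+N^2\theta_{AB}k^{AB}+(V\!\cdot\varpi-\nu)(D\!\cdot\!V+N\theta).\end{aligned}$$

Their sum is the divergence of $N^2\omega^A+Nk^{AB}V_B+(V\!\cdot\varpi-\nu)V^A$, so its integral vanishes.

In case (ii), let $\kappa^2$ be the differential of $J(s)=\frac1{8\pi}\oint\sqrt\sigma\,\varpi_\phi$. For axisymmetric $(s,c)$, the integrand of $8\pi\kappa^2(F)$ is the divergence of $\varpi_\phi V^A+Nk^A{}_\phi$.

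Put $d=1$ in case (i) and $d=2$ in case (ii). We have shown that for all $G$-invariant $(s,c)$,

$$\kappa^i_{s,c}\big(F(s,c)\big)=0,\qquad i=1,\dots,d.\tag{17}$$

Write $\kappa^i_\tau$ for these functionals at $(s_0(\tau),c_0(\tau))$. They are linearly independent, since only $\kappa^1$ involves $\delta p_\pm$. By Eq. (10), hypothesis (B) says that

$$\kappa^i_\tau(\dot s_0)=0.\tag{18}$$

### B. There are no other obstructions

We use rotation-invariant Sobolev norms on $S$. Take $s$, $N$ and $\beta$ in $H^5$, take $V$, $\nu$ and $\hat k$ in $H^4$, and take $\hat\theta$ in $H^3$. Near the path, $F$ is then an analytic map into $H^3$. Let $\mathsf A=\partial_sF$ and $\mathsf L=\partial_cF$ at $(s_0(\tau),c_0(\tau))$.

**Lemma 1.** *The range of $\mathsf L$ is closed and has finite codimension.*

*Proof.* Restrict $\delta\hat k$ and $\delta\hat\theta$ to be trace free. Up to compact operators, $\mathsf L$ is triangular:

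$$\begin{aligned}\delta F_\sigma&\simeq\mathcal L_{\delta V}\sigma_{AB}+2N\delta\hat\theta_{AB},\\\delta F_\pm&\simeq N\Delta\delta\beta\pm\Delta\delta N+(\text{terms in }\delta\hat\theta),\\\delta F_\varpi&\simeq ND^B\delta\hat k_{AB}+(\text{terms in }\delta V,\ \delta\nu).\end{aligned}$$

In the first row, $D\cdot\delta V$ produces any trace of zero mean, and $\delta\hat\theta$ produces any trace-free part. The diagonal operators in the other rows are the Laplacian and the divergence on trace-free tensors. Both are elliptic on a two-sphere. So the triangular operator has closed range of finite codimension, and a compact perturbation preserves this property. ∎

From now on, states, controls and functionals are $G$-invariant unless we say otherwise. A functional is extended to other fields by averaging over $G$. Linearizing Eq. (17) gives $\kappa^i_\tau\mathsf A=0$ and $\kappa^i_\tau\mathsf L=0$.

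**Lemma 2.** *Fix $\tau$. Let $\ell$ be a continuous complex functional on $H^3$ with $\ell\mathsf L=0$. Suppose that $\ell(\mathsf A-z)=\sum_i\eta_i\kappa^i_\tau$ for some complex numbers $z$ and $\eta_i$. Then $\ell$ is a linear combination of the $\kappa^i_\tau$.*

*Proof.* The functional

$$\ell(t)=e^{-zt}\ell-\Big(\int_0^te^{-zt'}dt'\Big)\sum_i\eta_i\kappa^i_\tau$$

solves the adjoint system

$$\frac{d\ell}{dt}+\ell\mathsf A=0,\qquad\ell\mathsf L=0.\tag{19}$$

So do the $d$ constant functionals $\kappa^i_\tau$. It is therefore enough to map the solutions of Eq. (19) linearly and injectively into the $d$-dimensional space of invariant Killing fields.

A solution of Eq. (19) obeys

$$\int\ell(t)\big[\partial_t\delta s-\mathsf A\,\delta s-\mathsf L\,\delta c\big]dt=0$$

for every smooth variation with compact support in $t$. Use the variation induced by an arbitrary $(\delta\gamma_{ab},\delta K_{ab})$, keeping $\beta=0$. The $\sigma$ component of the bracket then vanishes identically. The other four components are invertible pointwise combinations of the linearized constraints. Hence the $p_\pm$ and $\varpi$ components of $\ell(t)$ define a distributional pair $(X,Y^a)$ in the kernel of the adjoint of the linearized constraints.

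We now follow Moncrief's argument [15], adapted to a timelike surface. The constraints generate the deformations of the surface, whatever its signature. The adjoint equations therefore say that the deformation $Xn+Y$ changes neither $\gamma$ nor $K$:

$$\mathcal L_Y\gamma_{ab}+2XK_{ab}=0,$$

$$\nabla_a\nabla_bX=\mathcal L_YK_{ab}+X\big(R_{ab}(\gamma)-KK_{ab}+2K_{ac}K^c{}_b\big),$$

where $\nabla$ is the derivative of $\gamma$. Differentiating the first equation expresses $\nabla\nabla Y$ in terms of $X$, $\nabla X$ and $Y$. So $(X,Y,\nabla X,\nabla Y)$ obeys a closed first-order linear system with analytic coefficients, and $(X,Y)$ is analytic.

Let $\rho$ be Gaussian normal distance from the tube. Extend $X\partial_\rho+Y$ by requiring $\partial_\rho X=0$ and $\partial_\rho Y^a=-\gamma^{ab}\partial_bX$. The Lie derivative of $g_\tau$ along this field is an analytic linearized vacuum solution in Gaussian gauge, with zero Cauchy data on the tube. It vanishes by Cauchy-Kovalevskaya uniqueness. The field is thus an invariant Killing field.

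Finally, suppose this Killing field is zero. Then $\ell(t)$ has only a $\sigma$ component. Varying $\hat\theta$ in $\ell\mathsf L=0$ shows that its trace-free part vanishes. The $p_\pm$ components of the first equation in (19) show that its trace vanishes. So the map is injective. ∎

### C. Reduction to finitely many variables

Let $\mathcal Y$ be the space of states built from spherical harmonics of degree at most $l_0$. Let $\Pi$ be the projection onto degrees above $l_0$.

By Lemma 1 and the density of the harmonics, $\Pi\mathsf L$ maps onto $\Pi H^3$ when $l_0$ is large. Surjectivity is open in $\tau$ and persists as $l_0$ grows, so one $l_0$ works for all $\tau\in[0,1]$. This step does not use $G$-invariance. Define the right inverse

$$\mathsf R=(\Pi\mathsf L)^*\big[\Pi\mathsf L(\Pi\mathsf L)^*\big]^{-1}.$$

Then $1-\mathsf L\mathsf R\Pi$ is a projection onto $\mathcal Y$, and its kernel lies in the range of $\mathsf L$.

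Let $\mathcal H_\tau\subset H^3$ be the common kernel of the $\kappa^i_\tau$, and put $\mathcal Y_\tau=\mathcal Y\cap\mathcal H_\tau$. For large $l_0$ this has codimension $d$ in $\mathcal Y$. The operators

$$A=(1-\mathsf L\mathsf R\Pi)\,\mathsf A|_{\mathcal Y},\qquad B=(1-\mathsf L\mathsf R\Pi)\,\mathsf L$$

take values in $\mathcal Y_\tau$.

**Lemma 3.** *For large $l_0$ and all $\tau$, the pair $(A,B)$ is controllable on $\mathcal Y_\tau$. That is, the ranges of $B,AB,A^2B,\dots$ span $\mathcal Y_\tau$.*

*Proof.* By the Hautus test [16], controllability is equivalent to $(A-z)\mathcal Y_\tau+\operatorname{ran}B=\mathcal Y_\tau$ for all complex $z$, with the spaces complexified. By the projection property above, this is equivalent to

$$(\mathsf A-z)\mathcal Y_\tau+\operatorname{ran}\mathsf L=\mathcal H_\tau\quad\text{for all }z.\tag{20}$$

Fix $\tau$, and let $\mathcal K$ be the finite-dimensional annihilator of $\operatorname{ran}\mathsf L$. Suppose Eq. (20) fails. Then some $\ell\in\mathcal K$ outside the span of the $\kappa^i_\tau$ has the property that $\ell(\mathsf A-z)-\sum_i\eta_i\kappa^i_\tau$ vanishes on $\mathcal Y$, for some $z$ and $\eta_i$.

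This last functional lies in $\mathcal K+\mathcal K\mathsf A$, a finite-dimensional space that depends on neither $z$ nor $l_0$. For large $l_0$, restriction to $\mathcal Y$ is injective on that space. The functional then vanishes identically, which contradicts Lemma 2.

Condition (20) persists as $l_0$ grows. For fixed $l_0$, controllability is a rank condition and is open in $\tau$. Compactness of $[0,1]$ completes the proof. ∎

Fix such an $l_0$. We stabilize the pair by Bass's standard construction. On $\mathcal Y_\tau$, with a constant $\varrho>\max_\tau\|A\|$, the operator

$$\mathsf G=\int_0^\infty e^{-(A+\varrho)t}BB^*e^{-(A+\varrho)^*t}\,dt$$

is positive definite by Lemma 3. It obeys $(A+\varrho)\mathsf G+\mathsf G(A+\varrho)^*=BB^*$. With $\Gamma=-\frac12B^*\mathsf G^{-1}$, the operator $\Lambda=(A+B\Gamma)|_{\mathcal Y_\tau}$ satisfies

$$\Lambda\mathsf G+\mathsf G\Lambda^*=-2\varrho\,\mathsf G.$$

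All eigenvalues of $\Lambda$ therefore have negative real part.

Extend $\Gamma(\tau)$ to $\mathcal Y$, continuously in $\tau$. Then replace it by a uniformly close map that is polynomial in $\tau$ and takes values in finitely many harmonics. The eigenvalues of $\Lambda$ remain in the left half-plane.

Now seek a solution of the form

$$s=s_0(\tau)+y,\qquad c=c_0(\tau)+\Gamma(\tau)y+\mathsf R(\tau)w,\qquad y\in\mathcal Y,\quad w\in\Pi H^3,$$

with $\tau=\epsilon t$. The high harmonics of $\partial_ts=F$ give

$$\Pi\big[F(s,c)-\epsilon\dot s_0\big]=0.\tag{21}$$

This equation contains no time derivative of an unknown. It holds at $y=w=0$, $\epsilon=0$, where its derivative with respect to $w$ is the identity. The analytic implicit function theorem gives a unique small solution $w(\tau,y,\epsilon)$, and hence $c(\tau,y,\epsilon)$.

We also need $c$ to be analytic on the sphere, and for this we use the parameter trick [17]. Solve Eq. (21) without imposing $G$-invariance, after applying a rotation to $s_0$, $y$, $c_0$ and $\Gamma y$. These fields are analytic on $S$, so the rotated fields depend analytically on the rotation in every Sobolev norm. The solution is therefore analytic jointly in the rotation and in $(\tau,y,\epsilon)$. The construction commutes with $O(3)$, so by uniqueness this solution is the rotated $c$. Evaluating it at one point of $S$ shows that $c$ is jointly analytic in $(x,\tau,y,\epsilon)$. Uniqueness also shows that $c$ is $G$-invariant.

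The full system (16) has now been reduced, without approximation, to an analytic ordinary differential equation on $\mathcal Y$:

$$\frac{dy}{dt}=\mathcal F(\epsilon t,y,\epsilon),\qquad\mathcal F=F(s,c)-\epsilon\dot s_0.\tag{22}$$

At $y=0$, $\epsilon=0$ we have $\mathcal F=0$ and $\partial_y\mathcal F=A+B\Gamma$.

### D. The solution lasts for a time $1/\epsilon$

The estimate is of Tikhonov's type [18]. Choose linear coordinates $y=(\mu,v)$, smooth in $\tau$, with $\mu^i=\kappa^i_\tau(y)$. Split $\mathcal F=(\mathcal F_\mu,\mathcal F_v)$ in the same way.

We have $\kappa^i_{s,c}=\kappa^i_\tau+O(|y|+\epsilon)$. Equations (17) and (18) then give $|\mathcal F_\mu|\le C(|y|+\epsilon)(|\mathcal F|+\epsilon)$. For small $y$ and $\epsilon$ it follows that

$$|\mathcal F_\mu|\le C(|y|+\epsilon)(|\mathcal F_v|+\epsilon).$$

This is the only place where hypothesis (B) is used.

At the origin, $\partial_v\mathcal F_v=\Lambda$ is invertible. So the equation $\mathcal F_v(\tau,\mu,v,0)=0$ has a smooth solution $v=v_*(\tau,\mu)$ with $v_*(\tau,0)=0$. Put $\zeta=v-v_*$. Then $\mathcal F_v=[\Lambda+O(|y|)]\zeta+O(\epsilon)$. The $\tau$ dependence of the coordinates adds only terms of order $\epsilon|y|$ to the equations of motion. Hence

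$$\Big|\frac{d\mu}{dt}\Big|\le C(|y|+\epsilon)(|\zeta|+\epsilon),\qquad\frac{d\zeta}{dt}=\Lambda(\epsilon t)\,\zeta+O(|y||\zeta|+\epsilon).\tag{23}$$

Start from $y(0)=0$. Let $\mathsf U(\tau)$ be the positive solution of $\Lambda^*\mathsf U+\mathsf U\Lambda=-1$. For small $\epsilon$, and as long as $|y|$ stays below a small fixed constant,

$$\frac d{dt}\langle\zeta,\mathsf U\zeta\rangle\le-\tfrac12|\zeta|^2+C\epsilon|\zeta|.$$

Thus $|\zeta|\le C\epsilon$. Since $|y|\le C(|\mu|+|\zeta|)$, the first inequality in (23) becomes $|d\mu/dt|\le C\epsilon(|\mu|+\epsilon)$. Gronwall's inequality gives $|\mu|\le C\epsilon$ for $t\le1/\epsilon$.

For small $\epsilon$, then, $|y|$ never reaches the fixed constant. The solution exists for $0\le t\le1/\epsilon$, and

$$y=O(\epsilon),\qquad\mathcal F=O(\epsilon).\tag{24}$$

The same bounds hold for any fixed extra time at either end. We now have exact solutions of the constraints on the whole tube.

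### E. Extension off the tube

In Gaussian normal form, $g=d\rho^2+\gamma_{ab}dx^adx^b$, the tangential vacuum equations are

$$\partial_\rho\gamma_{ab}=2K_{ab},\qquad\partial_\rho K_{ab}=R_{ab}(\gamma)-KK_{ab}+2K_{ac}K^c{}_b.\tag{25}$$

To obtain a shell whose thickness does not depend on $\epsilon$, treat $(\tau,y,\epsilon)$ as independent variables. In Eq. (25), and in $a=(\nu-\mathcal D\beta)/N$, replace $\partial_t$ by the analytic vector field

$$\mathcal X=\epsilon\,\partial_\tau+\mathcal F\cdot\partial_y.$$

The result is a second-order Cauchy-Kovalevskaya system for $\gamma_{ab}(\rho,x,\tau,y,\epsilon)$. Its data at $\rho=0$ are analytic by Sec. IV C. Because $S\times[0,1]$ is compact, there is a unique analytic solution for $|\rho|$, $|y|$ and $|\epsilon|$ below fixed bounds.

Substitute $\tau=\epsilon t$ and the solution $y(t)$ of Eq. (22). Along this curve $\mathcal X=\partial_t$, so we obtain an analytic metric $g^\epsilon$ that solves Eq. (25). It satisfies the constraints at $\rho=0$. The contracted Bianchi identity gives a linear homogeneous Cauchy-Kovalevskaya system for $R_{\rho\rho}$ and $R_{\rho a}$, so these vanish throughout the shell. Thus $g^\epsilon$ is an exact vacuum metric.

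On the set $y=0$, $\epsilon=0$, the field $\mathcal X$ vanishes. There the system reduces to the stationary equations with the Cauchy data of $g_\tau$, and its solution is $g_\tau$. By Eq. (24), $g^\epsilon-g_{\epsilon t}$ and each of its derivatives are $O(\epsilon)$, uniformly on a slightly thinner fixed shell.

The Gaussian coordinates of $g_\tau$ are related to the original coordinates by a transformation of the form (5). Undoing it, with $\tau=\epsilon t$, changes the error by $O(\epsilon)$ and shifts $t$ by a bounded amount. This proves (A) and completes the proof of Theorem 2. ∎

## V. CONCLUSIONS

Tidal work does not need a buffer zone. In a slow cycle of any strength it is given by Eq. (4), it is gauge invariant, and it equals the heat released to within the error in Eq. (3). If no heat escapes, the field changes scale according to Eq. (6). Under the hypotheses of Theorem 2 there is no further law of slow evolution: every path that balances energy, and angular momentum when that is needed, is the limit of exact vacuum solutions.

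Theorem 2 concerns the vacuum field in a shell, whose thickness is independent of $\epsilon$ but may be small. It does not construct the body or its companions, and a particular kind of matter will restrict which paths occur. The proof also uses analyticity, and it does not cover paths along which extra $G$-invariant Killing fields appear at isolated instants. Removing these restrictions, and joining the shells to material sources, remain open.
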